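\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tors}{\mathrm{tors}}

\title{Sharp conditions for detecting linear dependence on abelian varieties and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a product of an abelian variety and a torus over a number field $K$. Gajda asked whether membership in a finitely generated subgroup $\Lambda$ of $G(K)$ can be tested modulo almost all primes. We characterize the commensurability classes of subgroups for which it can, and the groups $G$ for which it can over every finite extension of $K$. In particular we remove the torsion ambiguity from the theorems of Weston and of Banaszak and Kraso\'n. We find the optimal bounds on the rank of $\Lambda$ under which the reductions detect membership, respectively linear dependence. Finally we treat Kowalski's problem on cyclic subgroups for arbitrary semi-abelian varieties: the test works over every finite extension exactly when the variety contains no non-isotrivial extension of a CM elliptic curve by $\Gm$.
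\end{abstract}

\section{Introduction}

The problem of detecting linear dependence asks whether a group of rational points can be recovered from its reductions.

\begin{quest}\label{question}
Let $G$ be a semi-abelian variety over a number field $K$, and let $\Lambda\subseteq G(K)$ be a finitely generated subgroup. Denote by $\Lambda^\loc$ the group of those $R\in G(K)$ for which $(R\bmod\p)$ lies in $(\Lambda\bmod\p)$ for almost all primes $\p$ of $K$. Is $\Lambda^\loc=\Lambda$?
\end{quest}

Suppose that $G$ is a product of an abelian variety and a torus. It is $K$-isogenous to $\prod_i G_i^{e_i}$, where the $G_i$ are $K$-simple and pairwise non-isogenous over $K$. Set $D_i=\End_K G_i\otimes\Q$ and
\[
h_i=\dim_\Q H_1(G_i(\C),\Q),\qquad d_i=\dim_{D_i}H_1(G_i(\C),\Q),\qquad r_i=\dim_{D_i}G_i(K)\otimes\Q .
\]
With the convention $\min\emptyset=\infty$, define
\[
h(G)=\min\{h_i : e_i>d_i\},\qquad \rho(G)=\min\{h_i(d_i+2) : e_i>d_i\text{ and }r_i>d_i\}.
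\]

\begin{mainthm}
Let $G$ be a product of an abelian variety and a torus over $K$.
\begin{enumerate}
\item If $\rk\Lambda\le h(G)$ then $\Lambda^\loc=\Lambda$. In particular this holds for every $\Lambda$ if $e_i\le d_i$ for all $i$.
\item If $\rk\Lambda<\rho(G)$ then every point of $\Lambda^\loc$ has a non-zero multiple in $\Lambda$.
\end{enumerate}
Each bound is optimal whenever it is finite. The conclusion of (1) fails for a group of rank $h(G)+1$ over a finite extension of $K$, and that of (2) fails for a group of rank $\rho(G)$ over $K$.
\end{mainthm}

This is proven in Theorems~\ref{thmh} and~\ref{thmrho}. Thus on any abelian variety the reductions detect membership in groups of rank at most $2$, and linear dependence on groups of rank at most $5$. For powers of a $g$-dimensional abelian variety with endomorphism ring $\Z$, these numbers become $2g$ and $4g(g+1)-1$. Applying (1) over a field of definition of all endomorphisms gives a classification: \emph{Question~\ref{question} has an affirmative answer for $G$ over every finite extension of $K$ if and only if $e_i\le d_i$ for all factors of $G$ over $\bar K$.}

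The question was raised for abelian varieties by Gajda in 2002; see \cite{Survey} for a survey. We now compare our results with the earlier ones.

\begin{itemize}
\item The answer is affirmative for $\Gm$, by Schinzel \cite{Schinzel}, and for geometrically simple abelian varieties, by Jossen \cite{Jossen}. Weston \cite{Weston} proved that $\Lambda^\loc\subseteq\Lambda+G(K)_\tors$ for abelian varieties with commutative endomorphism ring. Banaszak and Kraso\'n \cite{BK} introduced the condition $e_i\le d_i$ and proved the same inclusion for abelian varieties which satisfy it. Part (1) gives $\Lambda^\loc=\Lambda$ in all these cases.

\item Perucca \cite{Perucca}, extending \cite{Kowalski}, \cite{GG} and \cite{Banaszak}, gave an affirmative answer for any product $G$ when $\Lambda$ is cyclic, or is a free $\End_KG$-module, or is the $\Z$-span of a basis of such a module. Theorem~\ref{thmsep} contains the first and third cases. It gives a necessary and sufficient condition for an affirmative answer on the whole commensurability class of $\Lambda$.

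\item Perucca also showed that $m\Lambda^\loc\subseteq\End_KG\cdot\Lambda$, where $m$ depends on $G$, $K$ and the rank of $\Lambda$. In Theorem~\ref{thmm} we take for $m$ the exponent of $\cO'/\End_KG$, where $\cO'$ is any maximal order containing $\End_KG$. This value cannot be lowered in general.

\item Counterexamples were found by Schinzel \cite{Schinzel} on $\Gm^2$, by Banaszak and Kraso\'n \cite{BK} on squares of certain CM elliptic curves, and by Jossen and Perucca \cite{JP} on cubes of elliptic curves without CM. In the last one, a point is locally but not globally dependent on a group of rank $8$. By (2), no smaller rank is possible on such a variety. Membership can fail in smaller rank than dependence. For instance $\rho(\Gm^2)=3$, but the free subgroup of $\Gm^2(\Q)$ generated by $(2,-1)$ and $(-1,-2)$ contains $(-1,1)$ modulo every odd prime. (Distinguish whether the order of $2$ is odd, twice an odd number, or divisible by $4$.)

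\item Over a fixed field $K$, the inclusion $\Lambda^\loc\subseteq\Lambda+G(K)_\tors$ holds for all $\Lambda$ if and only if $\rho(G)=\infty$, see Theorem~\ref{thmrho}. If $\rho(G)=\infty$ but $h(G)<\infty$, exact equality depends on the integral structure of $G(K)$. Theorem~\ref{thmmax} settles this case for abelian varieties whose endomorphism ring is a maximal order. Otherwise we have the exact criterion of Proposition~\ref{criterion}, but no numerical one.
\end{itemize}

Kowalski \cite{Kowalski} considered cyclic subgroups of arbitrary commutative algebraic groups. He showed that the principle fails as soon as the group contains $\mathbb G_a$ (\cite[Proposition 3.2]{Kowalski}). The remaining connected groups are the semi-abelian varieties. Theorem~\ref{thmsemi} determines those for which the principle holds over every finite extension of $K$.

\section{Preliminaries}

Fix an embedding $\bar K\subset\C$. For the moment $G$ is any semi-abelian variety over $K$, an extension of an abelian variety $A$ by a torus $T$. The condition $R\in\Lambda^\loc$ is preserved by homomorphisms. It is unaffected by a finite extension of $K$, or by embedding $G$ in a larger semi-abelian variety. For a point $P$, we denote by $G_P^0$ the identity component of the Zariski closure of $\Z P$.

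Let $H=H_1(G(\C),\Z)$ be the kernel of $\exp\colon\Lie G(\C)\to G(\C)$, and let $V=\Q H$. Then $V/H=G_\tors$. We write $\tilde P$ for a logarithm of a point $P$, and $\tilde\Lambda=\exp^{-1}(\Lambda)$ for a subgroup $\Lambda$. Note that $H\subseteq\tilde\Lambda$. Throughout, $M$ is a finitely generated subgroup of $G(K)$ which is stable under $\cO=\End_KG$ and contains the rational points under discussion. Put $W=\Q\tilde M$, so that $W/V=M_\Q:=M\otimes\Q$.

Let $\ell$ be a prime. A subscript $\ell$ denotes the tensor product with $\Z_\ell$. The absolute Galois group of $K$ acts on $\tilde M_\ell$, and hence on $W_\ell$, by
\[
(\sigma-1)x=\bigl(\sigma\exp(x/\ell^n)-\exp(x/\ell^n)\bigr)_n\in T_\ell G=H_\ell\qquad(x\in\tilde M).
\]
This is the $\ell$-adic realization of a $1$-motive (\cite[\S10.1]{Deligne}), which Jossen \cite{Jossen} used for the present problem. The action commutes with $\cO$ and is unramified at almost all primes. We need the main result of Kummer theory, which is due to Ribet and Bertrand and relies on the theorems of Faltings.

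\begin{thm}[{\cite{Ribet}, \cite[Theorem 2]{Bertrand}; see also \cite[Appendix 2]{Hindry}}]\label{kummer}
Let $G$ be a product of an abelian variety and a torus over $K$, and let $P\in G(K)$. The vectors $(\tau-1)\tilde P$, where $\tau$ runs over the Galois elements acting trivially on $T_\ell G$, span the rational Tate module $V_\ell G_P^0$ over $\Q_\ell$.
\end{thm}

Let $\mathcal G$ be the image of the Galois group in $\mathrm{GL}(W_\ell)$. Let $\mathcal N$ be the normal subgroup of $\mathcal G$ acting trivially on $V_\ell A$ and $V_\ell T$. It is a compact unipotent $\ell$-adic Lie group. Its Lie algebra $\n$ is spanned by $\log\mathcal N$, and $\mathcal N$ is open in the group $\exp\n$. Fix a Frobenius element $\sigma_0\in\mathcal G$ at an unramified prime $\p_0\nmid\ell$ of good reduction. By Weil's theorem no eigenvalue of $\sigma_0$ on $V_\ell$ is a root of unity. Hence $W_\ell=W_0\oplus V_\ell$, where $W_0=\ker(\sigma_0^n-1)$ for every $n\ge1$.

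\begin{lem}\label{frob}
If $R\in\Lambda^\loc$, then $\tilde R\in\tilde\Lambda_\ell+uW_0$ for every $u\in\exp\n$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eqsigma}
(\sigma-1)\tilde R\in(\sigma-1)\tilde\Lambda_\ell\qquad\text{for all }\sigma\in\mathcal G .
\end{equation}
Since $\tilde\Lambda_\ell$ is compact, this condition on $\sigma$ is closed. By Chebotarev's theorem we may therefore assume that $\sigma$ is a Frobenius element at a good prime, not above $\ell$, modulo which $R$ is congruent to some $P\in\Lambda$. Put $x=\tilde R-\tilde P$. The reductions of the points $\exp(x/\ell^n)$ form an element of the Tate module of the reduction of $G$. This element comes from some $v\in H_\ell$. Reduction is injective on $G[\ell^\infty]$, so $(\sigma-1)x=(\sigma-1)v$. This proves \eqref{eqsigma}.

Now choose $n\ge1$ with $\sigma_0^n$ very close to $1$. The commutator $u\sigma_0^nu^{-1}\sigma_0^{-n}$ lies in $\exp\n$ and is close to $1$, so it lies in $\mathcal N$. Thus $\sigma=u\sigma_0^nu^{-1}$ belongs to $\mathcal G$. We conclude by \eqref{eqsigma}, because $\ker(\sigma-1)=uW_0$.
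\end{proof}

\emph{From here until Section~\ref{secsemi}, $G$ is a product of an abelian variety and a torus.} Then $E=\cO\otimes\Q$ is the product of the simple algebras $E_i=\mathrm M_{e_i}(D_i)$. Accordingly $V=\bigoplus V_i$ and $M_\Q=\bigoplus M_i$. The $E_i$-modules $E_i$ and $V_i$ have length $e_i$ and $d_i$ respectively, and $M_i$ has length at most $r_i$. Put
\[
U=\Hom_E(M_\Q,V).
\]
A \emph{retraction} is an $E$-linear map $\pi\colon W\to V$ which is the identity on $V$. Retractions exist because $E$ is semisimple. We fix one, $\pi_0$; the retractions are then the maps $\pi_0+\phi$ with $\phi\in U$. A retraction induces a homomorphism $\bar\pi\colon M+G_\tors\to G_\tors$, given by $\exp x\mapsto\exp\pi(x)$, which is the identity on $G_\tors$.

\begin{lem}\label{closure}
Let $\mathbf P=(P_1,\dots,P_n)\in M^n$, and let $B\subseteq G^n$ be the identity component of the Zariski closure of $\Z\mathbf P$. Then $H_1(B(\C),\Q)=\{\phi(\mathbf P):\phi\in U\}$, and $\mathbf P-\bar\pi_0(\mathbf P)$ lies in $B$.
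\end{lem}

\begin{proof}
Let $J$ be the set of $\alpha\in\Hom_K(G^n,G)=\cO^n$ such that $\alpha(\mathbf P)$ is torsion. By complete reducibility, $B$ is the identity component of the common kernel of $J$. So $(v_j)\in V^n$ lies in $H_1(B(\C),\Q)$ if and only if the $v_j$ satisfy all $E$-linear relations which hold among the $P_j$ in $M_\Q$. By semisimplicity this means that $P_j\mapsto v_j$ extends to an element of $U$. For $\alpha\in J$ we have $\alpha\tilde{\mathbf P}\in V$, so $\alpha$ kills $\tilde{\mathbf P}-\pi_0(\tilde{\mathbf P})$. This vector therefore lies in $\Lie B$.
\end{proof}

The next proposition turns Question~\ref{question} into linear algebra. The idea of prescribing reductions by means of torsion points is found in \cite{Pink} and \cite{Order}.

\begin{prop}\label{criterion}
A point $R\in M$ lies in $\Lambda^\loc$ if and only if $\pi(\tilde R)\in\pi(\tilde\Lambda)$, that is $\bar\pi(R)\in\bar\pi(\Lambda)$, for every retraction $\pi$. In this case
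\begin{equation}\label{eqphi}
\phi(R)\in\phi(\Lambda)\qquad\text{for every }\phi\in U.
\end{equation}
The `if' part also holds, over a field of definition, when $R$ and $\Lambda$ lie in $M+G_\tors$.
\end{prop}

\begin{proof}
Let $\mathbf P$ be a tuple of generators of $M$, and let $B$ be as in Lemma~\ref{closure}.

Suppose that $R\in\Lambda^\loc$. Since $G$ is a product, $\mathcal N$ is the subgroup of $\mathcal G$ acting trivially on $V_\ell$. Theorem~\ref{kummer} for $\mathbf P$ and Lemma~\ref{closure} give $\n=U_\ell$. Both $W_0$ and $(\ker\pi)_\ell$ are $E$-stable complements of $V_\ell$, so $(\ker\pi)_\ell=uW_0$ for some $u\in1+U_\ell=\exp\n$. Lemma~\ref{frob} shows that $\pi(\tilde R)\in\pi(\tilde\Lambda)_\ell$. As $\ell$ is arbitrary, $\pi(\tilde R)\in\pi(\tilde\Lambda)$.

Taking $\pi=\pi_0+\phi/k$ gives $\phi(R)\in\phi(\Lambda)+k\pi_0(\tilde M)$ for all $k\ge1$. The group $(\phi(M)+\pi_0(\tilde M))/\phi(\Lambda)$ is finitely generated, so \eqref{eqphi} follows.

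For the converse, discard finitely many primes of $K$, so that $B$ spreads out to an extension of an abelian scheme by a torus and $\mathbf P-\bar\pi_0(\mathbf P)$ is an integral point of it. Let $\mathfrak P$ be a prime of $\bar K$ above a remaining prime. The reduction of this point modulo $\mathfrak P$ has some finite order $k$. The group scheme $B[k]$ is finite and flat, so that reduction lifts to a torsion point of $B(\bar K)$. By Lemma~\ref{closure} the lift is $\exp\phi(\mathbf P)$ for some $\phi\in U$. With $\pi=\pi_0+\phi$ we get $P\equiv\bar\pi(P)\pmod{\mathfrak P}$ for all $P\in M+G_\tors$. Hence $\bar\pi(R)\in\bar\pi(\Lambda)$ implies that $R$ lies in $\Lambda$ modulo $\mathfrak P$.
\end{proof}

\begin{lem}\label{character}
Let $\Gamma\subseteq M+G_\tors$ be finitely generated. Let $\chi\colon\Gamma\to\Q/\Z$ be a character of $\ell$-power order which does not factor through $\bar\pi|_\Gamma$ for any retraction $\pi$. Then $(\ker\chi)^\loc\ne\ker\chi$ over any number field of definition of $\Gamma$.
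\end{lem}

\begin{proof}
Choose $R\in\Gamma$ with $\chi(R)=1/\ell$. For each $\pi$, the group $\chi(\Gamma\cap\ker\bar\pi)$ is non-zero and hence contains $1/\ell$. So $\bar\pi(R)\in\bar\pi(\ker\chi)$, and Proposition~\ref{criterion} applies.
\end{proof}

For $P\in M_\Q$ and $y\in V^*=H^1(G(\C),\Q)$, define $V_P\subseteq V$ and $\theta_y(P)\in U^*$ by
\[
V_P=\{\phi(P):\phi\in U\},\qquad \theta_y(P)(\phi)=y\phi(P).
\]
For $P\in M$ we have $V_P=H_1(G_P^0(\C),\Q)$ by Lemma~\ref{closure}. Both constructions respect the decomposition into isotypic parts. The space $\{\theta_y(P):y\in V^*\}$ has dimension $\dim V_P$. This dimension is at least $h_i$ if $P$ has a non-zero component in $M_i$.

We shall use two elementary facts about finite-dimensional $\Q$-vector spaces.
\begin{itemize}
\item[(D)] If a vector lies outside a finitely generated subgroup, then some linear form is integral on the subgroup and not on the vector.
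\item[(C)] Let $\Phi_z$ be a linear map depending linearly on $z$, whose rank is maximal at $z_0$. Every vector of $\ker\Phi_{z_0}$ is the value at $z_0$ of a map $z\mapsto P(z)\in\ker\Phi_z$ which is defined over $\Q$ and regular on a Zariski neighbourhood of $z_0$. This follows from Cramer's rule.
\end{itemize}

\section{A refinement of results by Weston, Banaszak--Kraso\'n and Jossen}

We say that $y\in H^1(G(\C),\Q)$ \emph{separates} $\Lambda$ if it has non-zero restriction to $G_P^0$ for every $P\in\Lambda$ of infinite order. If such a class exists, we call $\Lambda$ \emph{separated}. This property depends only on the commensurability class of $\Lambda$ in $G(\bar K)$. The class $y$ separates $\Lambda$ if and only if $\theta_y$ is injective on $\Lambda_\Q$, which is a Zariski open condition on $y$.

\begin{thm}\label{thmsep}
If $\Lambda$ is separated, then $\Lambda^\loc=\Lambda$. If it is not, then over some finite extension of $K$ there is a group $\Lambda'$, commensurable with $\Lambda$, such that $\Lambda'^{\,\loc}\ne\Lambda'$.
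\end{thm}

\begin{thm}\label{thmh}
If $\rk\Lambda\le h(G)$, then $\Lambda^\loc=\Lambda$. If $h(G)$ is finite, then over some finite extension of $K$ there is a group $\Lambda$ of rank $h(G)+1$ with $\Lambda^\loc\neq\Lambda$.
\end{thm}

\begin{lem}\label{general}
If $e_i\le d_i$, then $\theta_y$ is injective on $M_i$ for all $y$ in a non-empty Zariski open subset of $V^*$. If $r_i\le d_i$, then $\phi$ is injective on $M_i$ for all $\phi$ in a non-empty Zariski open subset of $U$.
\end{lem}

\begin{proof}
Both conditions are open. If $e_i\le d_i$, the right $E_i$-module $V_i^*$ contains a free module of rank one. So there is $y$ with $y\alpha\ne0$ for all non-zero $\alpha\in E_i$. For a non-zero $P\in M_i$, the space $V_P$ is the homology of a subgroup of $G$ isogenous to a positive power of $G_i$. Hence $V_P=\alpha V$ for some non-zero $\alpha\in E_i$, and $\theta_y(P)\ne0$. If $r_i\le d_i$, then $M_i$ embeds in $V_i$.
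\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsep}]
Let $F=\Lambda_\tors$, and let $P_1,\dots,P_n\in\Lambda$ give a basis of $\Lambda/F$.

Suppose that $\Lambda$ is separated and that $R\in\Lambda^\loc$. For a separating class $y$, the map
\begin{equation}\label{eqonto}
U\longrightarrow\Q^n,\qquad \phi\longmapsto(y\phi(P_1),\dots,y\phi(P_n))
\end{equation}
is surjective. By \eqref{eqphi} we have $y\phi(R)\in\sum_j\Z\, y\phi(P_j)$ for all $\phi$. So the linear form $\theta_y(R)$ factors through \eqref{eqonto}, and the induced form is integral on $\Z^n$. In other words
\[
\theta_y(R)=\sum_j a_j(y)\,\theta_y(P_j)\qquad\text{with }a_j(y)\in\Z .
\]
By Cramer's rule the $a_j$ are continuous, for the real topology, on the open set of separating classes. Being integers, they are constant on a non-empty open subset of $V^*$. Such a subset spans $V^*$. Thus $\theta_y(R-\sum a_jP_j)=0$ for all $y$, and $R-\sum a_jP_j$ is torsion.

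We may now assume that $R$ is torsion, so that $\tilde R\in V$. Suppose that $R\notin F$. By (D) there is $y\in V^*$ which is integral on the lattice $\tilde F$ and not on $\tilde R$. We may add to $y$ any element of the lattice dual to $\tilde F+\Z\tilde R$. That lattice is Zariski dense, so we can arrange that $y$ separates $\Lambda$. By the surjectivity of \eqref{eqonto}, there is $\phi\in U$ with $y\phi(P_j)=-y\pi_0(\tilde P_j)$ for all $j$. Put $\pi=\pi_0+\phi$. Then $y\pi$ is integral on $\tilde\Lambda=\tilde F+\sum\Z\tilde P_j$, whereas $y\pi(\tilde R)=y(\tilde R)\notin\Z$. This contradicts Proposition~\ref{criterion}.

Now suppose that $\Lambda$ is not separated. Choose $y_0\in H^\vee=\Hom(H,\Z)$ such that $\theta_{y_0}|_{\Lambda_\Q}$ has maximal rank. After a change of basis we have $\theta_{y_0}(P_1)=0$. Fix a prime $\ell$. By (C) and $\ell$-adic continuity, after clearing denominators prime to $\ell$, we find $k\ge1$ with the following property: for every $y\in y_0+\ell^kH^\vee$ there are integers $a_j$ such that
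\begin{equation}\label{eqrel}
\ell\nmid a_1\qquad\text{and}\qquad\theta_y\Bigl(\sum a_jP_j\Bigr)=0 .
\end{equation}
The elements of $H^\vee$ define characters $V/H\to\Q/\Z$, and every character of a finite subgroup of $V/H$ is obtained in this way. Put $Q_j=P_j-\bar\pi_0(P_j)$ and $\Gamma=G[\ell^k]\oplus\bigoplus\Z Q_j$. Define a character $\chi$ of $\Gamma$ by
\[
\chi=y_0\ \text{ on }G[\ell^k],\qquad\chi(Q_1)=1/\ell,\qquad\chi(Q_j)=0\ \text{ for }j>1 .
\]
Suppose that $\chi$ factors through $\bar\pi$, where $\pi=\pi_0+\phi$. Then $\chi=y\bar\pi$ for some $y\in H^\vee$. Restricting to $G[\ell^k]$ shows that $y\in y_0+\ell^kH^\vee$. We have $\bar\pi(Q_j)=\exp\phi(P_j)$, so \eqref{eqrel} gives the contradiction
\[
a_1/\ell=\chi\Bigl(\sum a_jQ_j\Bigr)=y\phi\Bigl(\sum a_jP_j\Bigr)=0\quad\text{in }\Q/\Z .
\]
By Lemma~\ref{character} we can take $\Lambda'=\ker\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmh}]
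For the first assertion it suffices to show that a non-separated group $\Lambda$ has rank greater than $h(G)$. We use an argument familiar from the study of locally linearly dependent operators \cite{BS}. Choose $y$ such that $\theta_y|_{\Lambda_\Q}$ has maximal rank and $\theta_y$ is injective on every $M_i$ with $e_i\le d_i$. Let $P\in\Lambda_\Q$ be a non-zero element of the kernel. It has a non-zero component in some $M_i$ with $e_i>d_i$, so $\dim V_P\ge h(G)$. Extend $P$ to a map $P(\cdot)$ as in (C). Differentiating $\theta_{y+sy'}(P(y+sy'))=0$ at $s=0$ shows that $\theta_{y'}(P)\in\theta_y(\Lambda_\Q)$ for every $y'\in V^*$. Therefore
\[
h(G)\le\dim V_P\le\dim\theta_y(\Lambda_\Q)<\rk\Lambda .
\]

For the second assertion, take $i$ with $e_i>d_i$ and $h_i=h(G)$. The group $\Hom_K(G_i,G)$ has rank $e_i[D_i:\Q]>h_i$, and its non-zero elements have finite kernel. Let $X$ be a subgroup of rank $h_i+1$, and let $Q\in G_i(\bar K)$ have infinite order. Then $XQ$ has rank $h_i+1$. For every $y$, the map $X\to H^1(G_i(\C),\Q)$ given by $\beta\mapsto\beta^*y$ kills some $\beta\ne0$. Then $y$ vanishes on $G^0_{\beta Q}\subseteq\beta(G_i)$. So $XQ$ is not separated, and we apply Theorem~\ref{thmsep} over $K(Q)$.
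\end{proof}

\section{On the counterexamples of Schinzel and Jossen--Perucca}

\begin{thm}\label{thmrho}
If $\rk\Lambda<\rho(G)$, then every point of $\Lambda^\loc$ has a non-zero multiple in $\Lambda$. If $\rho(G)$ is finite, this conclusion fails for some $\Lambda\subseteq G(K)$ of rank $\rho(G)$. If $\rho(G)=\infty$, then $\Lambda^\loc\subseteq\Lambda+G(K)_\tors$ for every $\Lambda$.
\end{thm}

\begin{lem}\label{notdominant}
Suppose that no non-zero multiple of $R\in\Lambda^\loc$ lies in $\Lambda$, and put $L=\Lambda_\Q\oplus\Q R$. Then for all $(y,\phi)\in V^*\times U$ the map
\[
\Phi_{y,\phi}\colon L\longrightarrow V\oplus U^*,\qquad P\longmapsto(\phi(P),\theta_y(P))
\]
has a non-zero kernel.
\end{lem}

\begin{proof}
Let $P_1,\dots,P_n$ be a basis of $\Lambda$ modulo torsion, and put $P_0=R$. Consider the morphism of affine spaces $\mu\colon V^*\times U\to\mathbb A^{n+1}$ with coordinates $\mu_j=y\phi(P_j)$. The transpose of its differential at $(y,\phi)$ is $\Phi_{y,\phi}$. So it suffices to show that $\mu$ is not dominant.

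By \eqref{eqphi}, for every prime $\ell$ we have
\begin{equation}\label{eqbound}
|\mu_0|_\ell\le\max(0,|\mu_1|_\ell,\dots,|\mu_n|_\ell)
\end{equation}
at all rational points, and by continuity at all $\Q_\ell$-points. Suppose that $\mu$ is dominant. Then for some $c\in\Z^n$ its image contains all but finitely many points of the line $\mathbb A^1\times\{c\}$. Hence there is an irreducible curve over $\bar\Q$ in $V^*\times U$ on which $(\mu_1,\dots,\mu_n)=c$ and $\mu_0$ is not constant. On the smooth projective model of this curve, $\mu_0$ has a pole. The curve and the pole are defined over a number field, which embeds in $\Q_\ell$ for some $\ell$. By the implicit function theorem, the pole is a limit of $\Q_\ell$-points of the curve. Along these points $|\mu_0|_\ell$ is unbounded, contrary to \eqref{eqbound}.
\end{proof}

The next lemma is a second-order computation, in the spirit of Terracini's lemma on secant varieties.

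\begin{lem}\label{second}
Let $L$ be a $\Q$-subspace of $M_\Q$ on which none of the maps $\Phi_{y,\phi}$ is injective. Then $\dim L\ge\rho(G)+1$.
\end{lem}

\begin{proof}
Choose $(y,\phi)$ in all the open sets of Lemma~\ref{general}, and such that $\Phi_{y,\phi}$ has maximal rank on $L$. Put $L_1=L\cap\ker\phi$ and $L_2=L\cap\ker\theta_y$. Take a non-zero $P\in L_1\cap L_2$, and an index $i$ such that $P$ has a non-zero component in $M_i$. Both $\theta_y$ and $\phi$ kill this component, so $e_i>d_i$ and $r_i>d_i$.

Extend $P$ to a map $P(\cdot,\cdot)$ as in (C). For $y'\in V^*$ and $\phi'\in U$, expand
\[
P(y+sy',\phi+t\phi')=P+sP_{10}+tP_{01}+stP_{11}+\cdots
\]
with coefficients in $L$. This series is killed by $\phi+t\phi'$ and by $\theta_y+s\theta_{y'}$. Comparing coefficients, we obtain
\begin{align}
\phi(P_{10})&=0, &\theta_y(P_{10})&=-\theta_{y'}(P),\label{eqs}\\
\theta_y(P_{01})&=0, &\phi(P_{01})&=-\phi'(P),\label{eqt}\\
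&&\phi(P_{11})&=-\phi'(P_{10}).\label{eqst}
\end{align}
Letting $y'$ vary in \eqref{eqs} gives $\dim\theta_y(L_1)\ge\dim V_P\ge h_i$. Letting $\phi'$ vary in \eqref{eqt} gives $\dim\phi(L_2)\ge h_i$. So $L_1\cap L_2$ has codimension at least $h_i$ in each of $L_1$ and $L_2$, and $\dim(L_1+L_2)\ge2h_i+1$.

The algebra $C=\End_E(V_i)$ is simple, of dimension $d_i^2[D_i:\Q]=d_ih_i$. We let it act by zero on the other isotypic parts of $V$. Define $\kappa\colon L\to C^*$ by
\[
\kappa(Q)(g)=y(g\phi(Q))=\theta_y(Q)(g\phi).
\]
The two expressions show that $\kappa$ vanishes on $L_1+L_2$. By \eqref{eqst} and \eqref{eqs},
\[
\kappa(P_{11})(g)=-\theta_y(P_{10})(g\phi')=y'(g\phi'(P)).
\]
Hence an element $g\in C$ annihilated by $\kappa(L)$ satisfies $gV_P=0$. But $V_P\cap V_i$ is a non-zero module over the simple algebra $C$, so $g=0$. Thus $\kappa$ is surjective, and $\dim L\ge d_ih_i+2h_i+1\ge\rho(G)+1$.
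\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrho}]
The first assertion follows from Lemmas~\ref{notdominant} and~\ref{second}.

For the second, take an index $i$ which attains the minimum defining $\rho(G)$, and write $d=d_i$ and $h=h_i$. By the first assertion it is enough to find an example of rank at most $h(d+2)$. There is a homomorphism $G_i^{d+1}\to G$ with finite kernel, so we may assume that $G=G_i^{d+1}$. Then $\dim V=(d+1)h$ and $\dim E=(d+1)^2h/d>h(d+2)$.

Let $Z\subseteq E^*$ be the Zariski closure of the image of the morphism
\[
V^*\times V\longrightarrow E^*,\qquad(y,v)\longmapsto\bigl(\alpha\mapsto y(\alpha v)\bigr).
\]
The unit group of $\End_E(V)$ is an algebraic group of dimension $dh$. It acts on the fibres by $(y,v)\mapsto(yg^{-1},gv)$. The action is free on the open set where $Ev=V$, and this set is non-empty because $V$ is a quotient of $E$. Therefore
\[
s:=\dim Z\le2(d+1)h-dh=h(d+2).
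\]
Since $Z$ is a cone, Noether normalization provides linear forms $\alpha_1,\dots,\alpha_s\in\cO$ such that $\Q[Z]$ is finite over $\Q[\alpha_1,\dots,\alpha_s]$. Choose $\alpha\in\cO$ outside their $\Q$-span. After replacing $\alpha$ by a multiple, its restriction to $Z$ is integral over $\Z[\alpha_1,\dots,\alpha_s]$. So for rational $y$ and $v$, if all $y(\alpha_jv)$ are integers then $y(\alpha v)$ is an integer. By (D),
\[
\alpha v\in\Z\alpha_1v+\dots+\Z\alpha_sv\qquad\text{for all }v\in V.
\]
Since $r_i>d$, there is a point $Q\in G(K)$ whose coordinates are $D_i$-independent. Put $\Lambda=\sum\Z\alpha_jQ$ and $R=\alpha Q$. Then $\Lambda$ has rank $s$ and contains no non-zero multiple of $R$. Taking $v=\pi(\tilde Q)$ above, we see from Proposition~\ref{criterion} that $R\in\Lambda^\loc$.

Finally suppose that $\rho(G)=\infty$. Every linear form on $M_i$ can be written as $y\phi$ with $y\in V_i^*$ and $\phi\in\Hom_E(M_i,V_i)$. Indeed, by Lemma~\ref{general}, we can fix $y$ and solve for $\phi$ if $e_i\le d_i$, and we can fix $\phi$ and solve for $y$ if $r_i\le d_i$. Summing over $i$, every linear form $f$ on $M_\Q$ is of the form $y\phi$. For $R\in\Lambda^\loc$ we get $f(R)\in f(\Lambda)$ from \eqref{eqphi}. By (D), $R$ lies in $\Lambda$ modulo torsion.
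\end{proof}

\section{An application of the theory of maximal orders}

\begin{thm}\label{thmm}
Let $\cO'$ be a maximal order of $E$ containing $\cO=\End_KG$, and let $m$ be the exponent of $\cO'/\cO$. Then $m\Lambda^\loc\subseteq\cO\Lambda$ for every $\Lambda$. Every integer $m\ge1$ occurs in an example where no smaller positive integer has this property.
\end{thm}

\begin{thm}\label{thmmax}
Let $G$ be an abelian variety such that $\cO$ is a maximal order. Then $\Lambda^\loc=\Lambda$ for all subgroups $\Lambda$ of $G(K)$ if and only if every maximal two-sided ideal $\m$ of $\cO$ satisfies
\begin{equation}\label{eqmax}
\min\bigl(\#(\cO/\m),\ \#(G(K)/\m G(K))\bigr)\le\#G[\m].
\end{equation}
\end{thm}

For example, let $A$ be an abelian variety of dimension $g$ with $\End_KA=\Z$. Question~\ref{question} has an affirmative answer for all subgroups of $A^e(K)$ if and only if $e\le2g$ or the group $A(K)$ can be generated by $2g$ elements.

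We recall some facts on a maximal order $\cO'$, see \cite[\S\S17, 21, 22]{Reiner}. It is a product of maximal orders in the $E_i$, and it is hereditary. Its lattices are projective, and they are direct sums of lattices in simple $E$-modules. Quotients of injective modules are injective. If $\m$ is a maximal two-sided ideal containing $\ell$, then $\m_\ell=\varpi\cO'_\ell=\cO'_\ell\varpi$ for some $\varpi$.

\begin{proof}[Proof of Theorem~\ref{thmm}]
Let $R\in\Lambda^\loc$ and put $X=\cO'\tilde\Lambda\subseteq W$. The quotient $X/(X\cap V)$ is an $\cO'$-lattice. So there are decompositions
\[
W=V\oplus\bigoplus_jS_j,\qquad X=(X\cap V)\oplus\bigoplus_jX_j,
\]
where the $S_j$ are simple $E$-modules and $X_j\subseteq S_j$ may be zero. Write $\tilde R=v+\sum x_j$ accordingly. The projection onto $V$ is a retraction, so $v\in X$ by Proposition~\ref{criterion}. The projection onto $S_j$, followed by an embedding of $S_j$ in $V$, is an element of $U$. So $x_j\in X_j$ by \eqref{eqphi}. Hence $m\tilde R\in mX\subseteq\cO\tilde\Lambda$, and $mR\in\cO\Lambda$.

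For the second assertion we adapt the example of \cite{JP}. Let $B$ be an elliptic curve over $\bar\Q$ without CM. Identify $H_0=H_1(B^3(\C),\Z)$ with $\Z^3\oplus\Z^3$ as a module over $\mathrm M_3(\Z)$, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\Z^3$. Let $G$ be the abelian variety isogenous to $B^3$ whose lattice is
\[
H=mH_0+\Z(\epsilon_1,\epsilon_2)+\Z(\epsilon_2,\epsilon_3).
\]
A rational matrix which preserves $H$ maps each $\epsilon_j$ into $\Z^3$. Comparing the two resulting expressions for the image of $\epsilon_2$ shows that the matrix is scalar modulo $m$. So over a sufficiently large field $\cO=\Z+m\mathrm M_3(\Z)$, and we take $\cO'=\mathrm M_3(\Z)$.

Let $x$ be a logarithm of a point of $B^3(\bar\Q)$ with independent coordinates. The map $\alpha\mapsto\exp_G(\alpha x)$ embeds $\mathrm M_3(\Z)$ in $G(K)$ for $K$ large. Let $\Lambda$ be the image of the matrices of trace $0$, and let $R$ be the image of a matrix $\alpha$ of trace $1$. For any retraction $\pi$, the three coordinates of $\pi(x)$ lie in the plane $H_1(B(\C),\Q)$. They therefore satisfy a relation given by a primitive row vector $a\in\Z^3$. Choose an integral column vector $b$ with $ab=1$. Then $\alpha\pi(x)=(\alpha-ba)\pi(x)$, and $\alpha-ba$ has trace $0$. Hence $R\in\Lambda^\loc$. The points of $\cO\Lambda$ come from matrices with trace divisible by $m$, so $kR\in\cO\Lambda$ forces $m\mid k$.
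\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmax}]
Take $M=G(K)$. The equality $\Lambda^\loc=\Lambda$ holds for all $\Lambda$ if and only if
\begin{itemize}
\item[$(*)$] every character of $M$ of prime power order factors through some $\bar\pi$.
\end{itemize}
Necessity is Lemma~\ref{character}. Sufficiency follows from Proposition~\ref{criterion}, since for $R\notin\Lambda$ some such character kills $\Lambda$ and not $R$. The variety $G$ is the product of its isotypic parts, and both $(*)$ and \eqref{eqmax} can be checked on each part. So we assume that there is only one index $i$, which we omit.

Considering the kernel and cokernel of $\varpi$, we see that $\#X[\m]=\#(X/\m X)$ for every finite $\cO$-module $X$. Considering its determinant, we see that $\#(X/\m X)=\#G[\m]$ for every $\cO$-lattice $X$ spanning $V$, and that $\#(\cO/\m)^d=\#G[\m]^e$. If $e\le d$, then \eqref{eqmax} holds, and so does $(*)$ by Theorem~\ref{thmh}. Assume that $e>d$. Then \eqref{eqmax} says that $\#(M/\m M)\le\#G[\m]$.

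Suppose that this fails for some $\m$. Then $M/\m M$ has a quotient $X$ whose length exceeds that of $G[\m]$ by one. We have $\#X\le\#(\cO/\m)$, so the character group of $X$ is a cyclic right module over the simple ring $\cO/\m$. Let $\chi$ be a generator. If $\chi$ factors through $\bar\pi$, then so do all characters of $X$, because $\bar\pi$ is $\cO$-linear. Then $X$ is a quotient of the lattice $\pi(\tilde M)$, and $\#X\le\#G[\m]$. This is false, so $(*)$ fails.

Suppose instead that the inequality holds for all $\m$. Write $M=F\oplus N$ with $F$ finite and $N$ projective. Fix $k\ge1$ and put $X=F\oplus N/kN$. Then $\#X[\m]=\#(X/\m X)\le\#G[\m]$. So the inclusion $F[\m]\subseteq G[\m]$ extends to an embedding of $X[\m]$ in $G[\m]$. These embeddings and the inclusion of $F$ define a map $F+\bigoplus_\m X[\m]\to G_\tors$. Since $G_\tors=V/H$ is an injective module, this map extends to $\psi\colon X\to G_\tors$. The map $\psi$ is injective, because it is injective on the socle. Regard $\psi$ as a map on $M$. Then $\psi-\bar\pi_0$ factors through the projective module $M/F$, so it lifts to some $\phi\in U$. For $\pi=\pi_0+\phi$, the kernel of $\bar\pi|_M=\psi$ is $kN$. Every character of order $k$ thus factors through $\bar\pi$, which proves $(*)$.
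\end{proof}

\section{On Kowalski's problem for semi-abelian varieties}\label{secsemi}

Call a semi-abelian surface over $\bar K$ \emph{exceptional} if it is an extension of a CM elliptic curve $B$ by $\Gm$ whose class in $B^\vee(\bar K)$ has infinite order.

\begin{thm}\label{thmsemi}
For a semi-abelian variety $G$ over $K$, the following are equivalent.
\begin{enumerate}
\item Over every finite extension of $K$, we have $\Lambda^\loc=\Lambda$ for all cyclic groups $\Lambda$.
\item The same holds for all finitely generated groups $\Lambda$ of rank at most $1$.
\item No algebraic subgroup of $G_{\bar K}$ is an exceptional surface.
\end{enumerate}
\end{thm}

The counterexample comes from the points discovered by Jacquinot and Ribet \cite{JR}. Nguyen-Dang \cite{ND} translated these points by roots of unity in order to force a fixed divisor in the orders of their reductions. We use the same translation. Choosing the root of unity to have inert prime order puts it inside every reduced cyclic group.

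\begin{lem}\label{ribet}
On an exceptional surface, over a suitable number field, there is an infinite cyclic group $\Lambda$ such that $\Lambda^\loc$ contains a non-zero torsion point.
\end{lem}

\begin{proof}
Identify $B$ with $B^\vee$, and let $q$ be the class of the extension. Choose $f\in\End B$ outside $\Z$. We use \cite[Propositions 3.1 and 3.3]{BE}, which state the following over an arbitrary base. The universal extension of $B$ by $\Gm$ has a section $r_f$ over $B^\vee$, whose value at $x$ lies above $(f-\bar f)x$. If $nx=0$, then $n\,r_f(x)$ is the Weil pairing $e_n(fx,x)\in\mu_n$.

Choose a prime $\ell$ modulo which the characteristic polynomial of $f$ is irreducible. Let $\zeta$ be a point of order $\ell$ in $\Gm$, and write the group law of the surface additively. Put $P=r_f(q)$ and $\Lambda=\Z(P+\zeta)$. This group is infinite, because $(f-\bar f)q$ has infinite order.

Reduce modulo a good prime not above $\ell$, and let $n$ be the order of the reduction of $q$. If $\ell\nmid n$, then $n^2(P+\zeta)=n^2\zeta$ generates $\Z\zeta$. If $\ell\mid n$, then $n(P+\zeta)=e_n(fq,q)$. The $(n/\ell)$-th power of this root of unity is $e_\ell(fq',q')$, where $q'=(n/\ell)q$ has order $\ell$. As $f$ has no eigenvector in $B[\ell]$, this is a primitive $\ell$-th root of unity. In both cases $\zeta$ lies in the reduction of $\Lambda$.
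\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsemi}]
Clearly (2) implies (1), and (1) implies (3) by Lemma~\ref{ribet}. Suppose that (2) fails, so that after enlarging $K$ there is $R\in\Lambda^\loc\setminus\Lambda$ with $\rk\Lambda\le1$. We shall find an exceptional surface in $G$.

The group $\Lambda$ is infinite, since two distinct points are congruent modulo only finitely many primes. Write $\Lambda=\Z P\oplus F$ with $F$ finite. We may assume that $T=\Gm^t$, so that $G$ is classified by points $q_1,\dots,q_t\in A^\vee(K)$. Let $P_A$ be the image of $P$ in $A$.

\emph{Step 1: the Lie algebra $\n$.} Fix a prime $\ell$. There is a $\sigma_0$-stable decomposition
\[
W_\ell=W_0\oplus W_1\oplus W_2,\qquad W_1\cong V_\ell A,\qquad W_2=V_\ell T,
\]
where the eigenvalues of $\sigma_0$ on $W_k$ have complex absolute value $(N\p_0)^{k/2}$. Since $\n$ is stable under conjugation by $\sigma_0$, we have $\n=\n_1\oplus\n_2$, where $\n_k$ raises the degree by $k$. The space $\n_1$ is spanned by the degree one parts of the maps $\tau-1$, for $\tau\in\mathcal N$. By duality (\cite[\S10.2]{Deligne}; compare \cite{JR}), the map $V_\ell A\to V_\ell T$ induced by $\tau-1$ has coordinates
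\begin{equation}\label{eqweil}
\langle\,\cdot\,,(\tau-1)\tilde q_j\rangle\qquad(1\le j\le t),
\end{equation}
where $\langle\ ,\ \rangle$ is the Weil pairing, with the appropriate sign.

Let $x$ and $z$ be the components of $\tilde P$ and $\tilde R$ in $W_0$. Theorem~\ref{kummer}, applied to $A\times T$, shows that $\n_1x=V_\ell B$, where $B$ is the identity component of the Zariski closure of $\Z P_A$. It also shows that, for a point of $M\cap T(K)$ of infinite order, the $W_0$-component of a logarithm is killed by $\n_1$ and not by $\n_2$.

For $u=\exp(\xi+\eta)$ with $\xi\in\n_1$ and $\eta\in\n_2$, let $\pi_u$ be the projection onto $V_\ell$ along $uW_0$. Then
\begin{equation}\label{eqpiu}
\pi_u(\tilde P)=\tilde P-ux=(\tilde P-x)-\bigl(\xi x+\tfrac12\xi^2x+\eta x\bigr),
\end{equation}
and similarly for $\tilde R$. By Lemma~\ref{frob},
\begin{equation}\label{eqmember}
\pi_u(\tilde R)\in\Z_\ell\,\pi_u(\tilde P)+\tilde F_\ell .
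\end{equation}

\emph{Step 2: reduction to a torsion point $R$.} Apply Theorem~\ref{thmh} to $A$. After subtracting an element of $\Lambda$, we may assume that $R\in T(K)$. If $P_A$ is torsion, choose $k\ge1$ with $k\Lambda\subseteq T(K)$. Theorem~\ref{thmh} for $T$ gives $kR\in k\Lambda$, so after a further subtraction $R$ is torsion.

Suppose that both $P_A$ and $R$ have infinite order. Choose $\xi\in\n_1$ and $\eta\in\n_2$ with $\xi x\ne0$ and $\eta z\ne0$. Recall that $\xi z=0$. Apply \eqref{eqmember} to $u=\exp(s\xi+s^2\eta)$, where $|s|_\ell\to\infty$. We obtain $k_s\in\Z_\ell$ such that
\[
s^2\eta z=k_s\bigl(s\,\xi x+s^2(\tfrac12\xi^2x+\eta x)\bigr)+O(1).
\]
The component in $W_1$ shows that $k_ss$ is bounded. The component in $W_2$ then gives $s^2\eta z=O(|s|_\ell)$, which is absurd. So in all cases we may assume that $R$ is torsion.

\emph{Step 3: $B$ is an elliptic curve.} Since $R\notin F$, we can choose $\ell$ such that $\tilde R\notin\tilde F_\ell$. The set
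\[
\Omega=\{y\in V_\ell^*: y(\tilde F_\ell)\subseteq\Z_\ell,\ y(\tilde R)\notin\Z_\ell\}
\]
is non-empty and open. We have $\pi_u(\tilde R)=\tilde R$, so \eqref{eqmember} shows that $y\pi_u(\tilde P)\neq0$ for all $y\in\Omega$ and all $u$. By \eqref{eqpiu}, for each $y\in\Omega$ the map
\[
f_y\colon\n_1\oplus\n_2\longrightarrow\Q_\ell,\qquad(\xi,\eta)\longmapsto y\bigl(\xi x+\tfrac12\xi^2x+\eta x\bigr)
\]
is not surjective.

Since $\Omega$ spans $V_\ell^*$, this forces $\n_2x=0$. Hence $P_A$ has infinite order by Step 1, and $B\ne0$. Moreover $\xi\xi'x=\xi'\xi x$ for $\xi,\xi'\in\n_1$, because $[\xi,\xi']\in\n_2$. So $\beta(\xi x,\xi'x)=\xi\xi'x$ is a well-defined symmetric bilinear map $V_\ell B\times V_\ell B\to W_2$. In terms of $a=\xi x$ we have
\[
f_y=y(a)+\tfrac12\,y\beta(a,a).
\]
Suppose that $y\beta$ is degenerate for some $y\in\Omega$. A small change of $y$ on $W_1$ keeps $y$ in $\Omega$, does not alter $y\beta$, and makes $y$ non-zero on the radical of $y\beta$. Then $f_y$ is surjective, a contradiction. So $y\beta$ is non-degenerate. Completing the square, $f_y$ is a non-degenerate quadratic form up to translations of the source and the target. Over $\Q_\ell$, such a form in at least four variables takes every value (\cite[Chapter IV, \S2.2]{Serre}). Therefore $\dim V_\ell B<4$. Thus $B$ is an elliptic curve, and $\beta\ne0$.

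\emph{Step 4: the exceptional surface.} The preimage $G'$ of $B$ in $G$ is classified by the images $q_j'$ of the $q_j$ in $B^\vee=B$. Choose $k\ge1$ with $kP_A\in B$. Let $C$ be the identity component of the algebraic subgroup of $B^{t+1}$ generated by $k(P_A,q_1',\dots,q_t')$. By Theorem~\ref{kummer} and \eqref{eqweil}, every $(a,b_1,\dots,b_t)\in V_\ell C$ arises from some $\xi\in\n_1$, in the sense that $a=\xi x$ and
\[
\beta(a,a')=\xi a'=\bigl(\langle a',b_j\rangle\bigr)_j\qquad\text{for all }a'\in V_\ell B .
\]
So $a$ determines the $b_j$, and the first projection $C\to B$ is an isogeny. Hence there are $\gamma_j\in\End_{\bar K}B\otimes\Q$ such that $b_j=\gamma_ja$, and $q_j'=\gamma_jP_A$ in $B(\bar K)\otimes\Q$.

The Weil pairing is alternating and $\beta$ is symmetric, so each $\gamma_j$ has trace zero. They are not all zero, since $\beta\ne0$. Hence $B$ has complex multiplication, the $\gamma_j$ span a line over $\Q$, and the $q_j'$ generate a group of rank one. After a change of coordinates on $T$, the point $q_1'$ has infinite order and $q_2',\dots,q_t'$ are torsion. The quotient of $G'$ by the first factor $\Gm$ is then isogenous to $B\times\Gm^{t-1}$, so it contains an elliptic curve $B'$ mapping isogenously onto $B$. The preimage of $B'$ in $G'$ is an extension of $B'$ by $\Gm$ whose class is the pull-back of $q_1'$. It is an exceptional surface.
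\end{proof}

\begin{thebibliography}{99}

\bibitem{Banaszak} G. Banaszak, \emph{On a Hasse principle for Mordell--Weil groups}, C. R. Math. Acad. Sci. Paris 347 (2009), 709--714.

\bibitem{BK} G. Banaszak and P. Kraso\'n, \emph{On arithmetic in Mordell--Weil groups}, Acta Arith. 150 (2011), 315--337.

\bibitem{Bertrand} D. Bertrand, \emph{Galois representations and transcendental numbers}, in: New advances in transcendence theory (Durham, 1986), Cambridge Univ. Press, 1988, 37--55.

\bibitem{BE} D. Bertrand and B. Edixhoven, \emph{Pink's conjecture on unlikely intersections and families of semi-abelian varieties}, J. \'Ec. polytech. Math. 7 (2020), 711--742.

\bibitem{BS} M. Bre\v sar and P. \v Semrl, \emph{On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. 351 (1999), 1257--1275.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

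\bibitem{GG} W. Gajda and K. G\'ornisiewicz, \emph{Linear dependence in Mordell--Weil groups}, J. Reine Angew. Math. 630 (2009), 219--233.

\bibitem{Hindry} M. Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. 94 (1988), 575--603.

\bibitem{JR} O. Jacquinot and K. Ribet, \emph{Deficient points on extensions of abelian varieties by $\Gm$}, J. Number Theory 25 (1987), 133--151.

\bibitem{Jossen} P. Jossen, \emph{Detecting linear dependence on an abelian variety via reduction maps}, Comment. Math. Helv. 88 (2013), 323--352.

\bibitem{JP} P. Jossen and A. Perucca, \emph{A counterexample to the local-global principle of linear dependence for abelian varieties}, C. R. Math. Acad. Sci. Paris 348 (2010), 9--10.

\bibitem{Kowalski} E. Kowalski, \emph{Some local-global applications of Kummer theory}, Manuscripta Math. 111 (2003), 105--139.

\bibitem{ND} K.-H. Nguyen-Dang, \emph{Ribet points, geometric divisibility sequence and order of reductions on semiabelian varieties}, arXiv:2608.19742.

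\bibitem{Order} A. Perucca, \emph{Prescribing valuations of the order of a point in the reductions of abelian varieties and tori}, J. Number Theory 129 (2009), 469--476.

\bibitem{Perucca} A. Perucca, \emph{On the problem of detecting linear dependence for products of abelian varieties and tori}, Acta Arith. 142 (2010), 119--128; arXiv:0811.1495.

\bibitem{Survey} A. Perucca, \emph{The problem of detecting linear dependence}, Riv. Mat. Univ. Parma 10 (2019), 99--116.

\bibitem{Pink} R. Pink, \emph{On the order of the reduction of a point on an abelian variety}, Math. Ann. 330 (2004), 275--291.

\bibitem{Reiner} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{Ribet} K. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. 46 (1979), 745--761.

\bibitem{Schinzel} A. Schinzel, \emph{On power residues and exponential congruences}, Acta Arith. 27 (1975), 397--420.

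\bibitem{Serre} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{Weston} T. Weston, \emph{Kummer theory of abelian varieties and reductions of Mordell--Weil groups}, Acta Arith. 110 (2003), 77--88.

\end{thebibliography}

\end{document}
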